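\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=red]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\M{\mathbb{M}^{+}}
\def\N{\mathcal{N}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\one{\mathbf{1}}

\begin{document}

\title{A short proof of extrapolation on function and modular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the extrapolation theorems of Cao, Mar\'in, and Martell for weighted Banach function spaces and for modular spaces. Both follow from one estimate in which the target space is replaced by two sequences of integrals of at most geometric growth. H\"older's inequality gives this growth in the first setting, and Young's inequality gives it in the second. We also correct a vector-valued assertion at the endpoint $p_0=1$.
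\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $T$ be an operator for which
\begin{equation}\label{eq:intro-hyp}
\begin{array}{c}
\|Tf\|_{L^{p_0}(\R^n,w)}\le \Psi([w]_{A_{p_0}})\,\|f\|_{L^{p_0}(\R^n,w)}
\\[4pt]
\text{for one $p_0\in[1,\infty)$ and all $w\in A_{p_0}$,}
\end{array}
\end{equation}
with $\Psi$ non-decreasing. Rubio de Francia \cite{RdF} discovered that $T$ is then bounded on $L^p(\R^n,w)$ for all $1<p<\infty$ and $w\in A_p$; see also \cite{GC}. Extrapolation was later carried over to rearrangement invariant spaces and modular inequalities \cite{CGMP, CMP}, and to weighted variable Lebesgue spaces \cite{CW}. Cao, Mar\'in, and Martell \cite{CMM} placed these results in a common framework. Write $M$ for the Hardy--Littlewood maximal operator and $M'_vh=M(hv)/v$. For weights $u,v$ and a Banach function space $\X_v$ over $(\R^n,v\,dx)$, their main theorem \cite[Theorem~3.1]{CMM} turns \eqref{eq:intro-hyp} into
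\begin{equation}\label{eq:intro-BFS}
\begin{array}{c}
\|(Tf)\,u\|_{\X_v}\lesssim\|f\,u\|_{\X_v},\quad\text{provided that}
\\[4pt]
\|(Mh)\,u\|_{\X_v}\lesssim\|h\,u\|_{\X_v}
\quad\text{and}\quad
\|(M'_vh)\,u^{-1}\|_{\X_v'}\lesssim\|h\,u^{-1}\|_{\X_v'}.
\end{array}
\end{equation}
A second theorem, \cite[Theorem~4.1]{CMM}, is the analogue for the modular $\int\Phi(|f|\,u)\,v\,dx$. Both hold for pairs of functions and for an arbitrary basis in a measure space. Nieraeth \cite{Nie} extended the first to quasi-Banach function spaces and improved its constant. Recent developments include \cite{Cao, Ler, SIN}.

The shortest proof of \eqref{eq:intro-BFS} that we know of is the two-algorithm argument of \cite{CMP} (sketched in \cite[Section~2]{Cru}), in the form given in \cite[Theorem~4.7]{Nie}. One defines a Rubio de Francia operator on the space and another on its associate, proves that each is bounded there, and deduces from these bounds that a certain weight is finite and satisfies the required estimates. In \cite{CMP, CMM} the modular theorem has a separate proof, which requires an absorption argument.

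Our observation is that the algorithms need not be bounded on, or even defined on, any function space. Suppose that a pair $(f,g)$ satisfies the weighted hypothesis. Proposition~\ref{prop:main} says that, for strictly positive functions $a\ge g$ and $b$,
\begin{equation}\label{eq:intro-key}
\begin{array}{c}
\displaystyle\int b\,M^ka\le D\,\N_1^k
\quad\text{and}\quad
\int a\,M^kb\le D\,\N_2^k\quad\text{for all $k\ge0$}
\\[10pt]
\displaystyle\text{imply}\qquad
\int f\,b\le 2\,\Psi(2^{p_0}\N_1^{p_0-1}\N_2)\,D.
\end{array}
\end{equation}
Summing a geometric series of numbers gives both the finiteness of the weight and its estimates. For norms, one takes $D$ to be the product of the norms of $a$ and $b$. For modulars, one takes the sum of their modulars. Duality then finishes either proof. Thus the mapping properties of the algorithms and the whole second construction for modulars drop out. So do the truncations of $f$, the discussion of degenerate cases, and the local lemmas of \cite{CMM}, along with the assumptions there that the measure is non-atomic and that $v$ is integrable on the sets of the basis.

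The simplification lies in what is removed, not in a new source of weights. The weight behind \eqref{eq:intro-key} is the classical one: two Rubio de Francia series, combined by the easy half of Jones' factorization as in \cite{CMP}. The symmetric use of H\"older's inequality and the resulting constant are due to Nieraeth \cite{Nie}. Termwise integration of the series occurs in the modular part of \cite{CMM}, where strict positivity is also obtained by a small perturbation.

One clause of the theorems in \cite{CMM} has to be amended. When $p_0=1$, the $\ell^q$-valued inequalities with $q>1$ are asserted there under the dual maximal inequality alone. In that form they are false (Example~\ref{ex:norm} and Remark~\ref{rem:mod-ex}). We prove them under both maximal inequalities, which is what the argument in \cite{CMM} uses.

\section{Preliminaries}\label{sec:pre}

\subsection{Muckenhoupt weights}

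Let $(\Sigma,\mu)$ be a $\sigma$-finite measure space with $\mu(\Sigma)>0$, and let $\M$ be the set of measurable functions $\Sigma\to[0,\infty]$. Pointwise statements are meant almost everywhere. A {\tt basis} $\B$ is a family of sets of finite positive measure. As in \cite{CMM}, we assume that $\B$ covers $\Sigma$ up to a null set, and we take for granted the measurability of
\[
Mh(x):=\sup_{x\in B\in\B}\fint_B h\,d\mu,\qquad h\in\M.
\]
The iterates of $M$ are denoted by $M^k$, with $M^0h=h$. By monotone convergence, $M$ is countably subadditive.

A {\tt weight} is a function $w\in\M$ with $0<w<\infty$. It belongs to $A_{p,\B}$ if $[w]_{A_{p,\B}}<\infty$, where $[w]_{A_{1,\B}}:=\|(Mw)/w\|_{L^\infty}$ and
\[
[w]_{A_{p,\B}}:=\sup_{B\in\B}\Big(\fint_Bw\,d\mu\Big)\Big(\fint_Bw^{1-p'}d\mu\Big)^{p-1},\qquad 1<p<\infty.
\]
These quantities are at least $1$, and $[w^{1-p'}]_{A_{p',\B}}=[w]_{A_{p,\B}}^{p'-1}$ for $p>1$. We call $\B$ a {\tt Muckenhoupt basis} if $M$ is bounded on $L^q(w)$ whenever $1<q<\infty$ and $w\in A_{q,\B}$. As usual, this is understood to mean that
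\begin{equation}\label{eq:Muck}
\|Mh\|_{L^q(w)}\le K_q([w]_{A_{q,\B}})\,\|h\|_{L^q(w)},\qquad h\in\M,
\end{equation}
for some non-decreasing $K_q:[1,\infty)\to[1,\infty)$; see also Remark~\ref{rem:uniform}.

From now on $u$ and $v$ are weights, $dv:=v\,d\mu$, and $M_v'h:=M(hv)/v$. The measure $v$ is $\sigma$-finite and has the same null sets as $\mu$.

\subsection{Banach function spaces}\label{sec:BFS}

Let $\X_v$ be a {\tt Banach function space} over $(\Sigma,v)$ in the sense of \cite[Chapter~1]{BS} and \cite{CMM}. That is, its norm is monotone and has the Fatou property, and for each set $E$ with $v(E)<\infty$ one has $\one_E\in\X_v$ and $\int_E|h|\,dv\le C_E\|h\|_{\X_v}$. The associate space is defined by
\[
\|h\|_{\X_v'}:=\sup\Big\{\int_\Sigma|f\,h|\,dv:\ \|f\|_{\X_v}\le1\Big\}.
\]
We quote two textbook facts \cite[Chapter~1, Theorems~2.2 and 2.7]{BS}: $\X_v'$ is a Banach function space, and $\|f\|_{\X_v''}=\|f\|_{\X_v}$ for all $f\in\M$, infinite values included. Set
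\[
\|h\|:=\|h\,u\|_{\X_v},\qquad \|h\|_*:=\|h\,(uv)^{-1}\|_{\X_v'}.
\]
Since $ab\,d\mu=(au)\,b\,(uv)^{-1}\,dv$, for $a,b,f\in\M$ we have
\begin{equation}\label{eq:dual}
\int_\Sigma a\,b\,d\mu\le\|a\|\,\|b\|_*,
\qquad
\|f\|=\sup_{\|h\|_*\le1}\int_\Sigma f\,h\,d\mu.
\end{equation}
We also fix strictly positive $e,e_*$ with $\|e\|\le1$ and $\|e_*\|_*\le1$. For instance, cover $\Sigma$ by sets $E_j$, $j\ge1$, with $v(E_j)<\infty$, and let $e\,u=\sum_j2^{-j}(1+\|\one_{E_j}\|_{\X_v})^{-1}\one_{E_j}$. Define $e_*(uv)^{-1}$ in the same way with $\X_v'$.

\subsection{Modular spaces}\label{sec:mod}

A {\tt Young function} is a continuous, convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(t)/t$ tends to $0$ as $t\to0^+$ and to $\infty$ as $t\to\infty$. Its complementary function $\overline\Phi(t):=\sup_{s>0}(st-\Phi(s))$ is again a Young function. We write $\Phi\in\Delta_2$ if $\Phi(2t)\lesssim\Phi(t)$. With $\Phi(\infty)=\overline\Phi(\infty)=\infty$, set
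\[
\rho(h):=\int_\Sigma\Phi(h\,u)\,dv,\qquad
\rho_*(h):=\int_\Sigma\overline\Phi\big(h\,(uv)^{-1}\big)\,dv.
\]
The counterpart of \eqref{eq:dual} is
\begin{equation}\label{eq:dual-mod}
\int_\Sigma a\,b\,d\mu\le\rho(a)+\rho_*(b),
\qquad
\rho(f)=\sup_{\rho_*(h)<\infty}\Big(\int_\Sigma f\,h\,d\mu-\rho_*(h)\Big).
\end{equation}
The first formula is Young's inequality, and it gives ``$\ge$'' in the second. For the converse, let $s$ be a simple function with $0\le s\le fu$ and $v(\{s>0\})<\infty$, and put $h=uv\,\Phi'(s)$, where $\Phi'$ is the right derivative. Then $\rho_*(h)<\infty$, and the identity $t\,\Phi'(t)=\Phi(t)+\overline\Phi(\Phi'(t))$ gives $\int_\Sigma fh\,d\mu-\rho_*(h)\ge\int_\Sigma\Phi(s)\,dv$. Now let $s$ increase to $fu$.

In this setting $e:=u^{-1}\Phi^{-1}(\varphi)$ and $e_*:=uv\,\overline\Phi^{-1}(\varphi)$, where $\varphi$ is a fixed weight with $\int_\Sigma\varphi\,dv\le1$. These functions are strictly positive, $\rho(e)\le1$, and $\rho_*(e_*)\le1$.

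\section{Extrapolation on weighted Banach function spaces}\label{sec:BFSextr}

Let $\F$ be a family of pairs $(f,g)$ of functions in $\M$. Its $\ell^q$-valued extension is
\[
\F_{\ell^q}:=\Big\{\Big(\big(\textstyle\sum_jf_j^q\big)^{1/q},\big(\sum_jg_j^q\big)^{1/q}\Big):\ \{(f_j,g_j)\}_j\subset\F\Big\}.
\]
The following statement is \cite[Theorem~3.1]{CMM}, amended as explained in the introduction. The factor $2$ in front of $\Psi$ replaces $2^{3+2/p_0'}$.

\begin{theorem}\label{thm:BFS}
Let $\B$ be a basis, let $u,v$ be weights, and let $\X_v$ be a Banach function space over $(\Sigma,v)$. Let $1\le p_0<\infty$, let $\Psi:[1,\infty)\to[1,\infty)$ be non-decreasing, and suppose that
\begin{equation}\label{eq:hyp}
\|f\|_{L^{p_0}(w)}\le\Psi([w]_{A_{p_0,\B}})\,\|g\|_{L^{p_0}(w)},
\qquad (f,g)\in\F,\quad w\in A_{p_0,\B}.
\end{equation}
For $\N_1,\N_2\in[1,\infty)$, consider the conditions
\begin{align}
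\|(Mh)\,u\|_{\X_v}&\le\N_1\,\|h\,u\|_{\X_v},\qquad h\in\M,\label{eq:N1}\\
\|(M_v'h)\,u^{-1}\|_{\X_v'}&\le\N_2\,\|h\,u^{-1}\|_{\X_v'},\qquad h\in\M,\label{eq:N2}
\end{align}
and put $C_0:=2\,\Psi(2^{p_0}\N_1^{p_0-1}\N_2)$.
\begin{enumerate}
\item[(a)] If $p_0>1$ and \eqref{eq:N1}, \eqref{eq:N2} hold, then
\begin{equation}\label{eq:concl}
\|f\,u\|_{\X_v}\le C_0\,\|g\,u\|_{\X_v},\qquad(f,g)\in\F\cup\F_{\ell^{p_0}}.
\end{equation}
\item[(b)] If $p_0=1$, then \eqref{eq:N2} alone implies \eqref{eq:concl}, with $C_0=2\,\Psi(2\,\N_2)$.
\item[(c)] If $\B$ is a Muckenhoupt basis and \eqref{eq:N1}, \eqref{eq:N2} hold, then for each $q\in(1,\infty)$ there is $C<\infty$ such that
\begin{equation}\label{eq:concl-vv}
\|f\,u\|_{\X_v}\le C\,\|g\,u\|_{\X_v},\qquad(f,g)\in\F_{\ell^q}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The requirement $\N_1,\N_2\ge1$ is automatic. For $B\in\B$ and $k\ge1$ we have $M^ke\ge(\fint_Be\,d\mu)\one_B$, so $\|M^ke\|$ does not tend to $0$. Hence \eqref{eq:N1} forces $\N_1\ge1$. The same reasoning applies to $\N_2$, and to the modular conditions in Section~\ref{sec:modular}.
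\end{remark}

We derive the theorem from the next result, which involves neither $\X_v$ nor $u$ and $v$.

\begin{proposition}\label{prop:main}
Assume \eqref{eq:hyp} and let $(f,g)\in\F$. Let $a,b\in\M$ be strictly positive, with $g\le a$. Suppose that, for some $D<\infty$ and $\N_1,\N_2\in[1,\infty)$,
\begin{equation}\label{eq:growth}
\int_\Sigma b\,M^ka\,d\mu\le D\,\N_1^k,
\qquad
\int_\Sigma a\,M^kb\,d\mu\le D\,\N_2^k,
\qquad k\ge0,
\end{equation}
where the first condition is omitted if $p_0=1$. Then, with $C_0$ as in Theorem~\ref{thm:BFS},
\[
\int_\Sigma f\,b\,d\mu\le C_0\,D.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:BFS}]
In the notation of Section~\ref{sec:BFS}, conditions \eqref{eq:N1} and \eqref{eq:N2} read $\|Mh\|\le\N_1\|h\|$ and $\|Mh\|_*\le\N_2\|h\|_*$. Let $(f,g)\in\F$ with $\|g\|<\infty$, let $\|h\|_*\le1$, and let $\varepsilon>0$. Put $a=g+\varepsilon e$ and $b=h+\varepsilon e_*$. By the first formula in \eqref{eq:dual}, condition \eqref{eq:growth} holds with $D=\|a\|\,\|b\|_*$. Therefore
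\[
\int_\Sigma f\,h\,d\mu\le\int_\Sigma f\,b\,d\mu\le C_0\,(\|g\|+\varepsilon)(1+\varepsilon).
\]
Letting $\varepsilon\to0$ and taking the supremum over $h$ gives $\|f\|\le C_0\|g\|$. Summing $p_0$-th powers shows that $\F_{\ell^{p_0}}$ also satisfies \eqref{eq:hyp}, so (a) and (b) follow.

For (c), let $w\in A_{q,\B}$, and consider for a moment $u\equiv1$, $v=w$, and $\X_v=L^q(w)$. Then $\|\cdot\|_*$ is the norm of $L^{q'}(w^{1-q'})$. By \eqref{eq:Muck}, conditions \eqref{eq:N1} and \eqref{eq:N2} hold for this space with constants $K_q([w]_{A_{q,\B}})$ and $K_{q'}([w]_{A_{q,\B}}^{q'-1})$. By (a) or (b), $\F$ therefore satisfies \eqref{eq:hyp} with $q$ in place of $p_0$ and a new non-decreasing $\Psi$. Part (a), with exponent $q$ and the original $u$, $v$, $\X_v$, is then \eqref{eq:concl-vv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $p=p_0$ and define, pointwise in $[0,\infty]$,
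\[
G:=\sum_{k=0}^\infty\frac{M^ka}{(2\N_1)^k},
\qquad
H:=\sum_{k=0}^\infty\frac{M^kb}{(2\N_2)^k}.
\]
Subadditivity of $M$ and termwise integration give
\begin{equation}\label{eq:GH}
\begin{aligned}
a&\le G,&\qquad MG&\le2\N_1\,G,&\qquad \int_\Sigma b\,G\,d\mu&\le2D,\\
b&\le H,&\qquad MH&\le2\N_2\,H,&\qquad \int_\Sigma a\,H\,d\mu&\le2D.
\end{aligned}
\end{equation}
Since $a,b>0$, the first and last columns show that $G$ and $H$ are weights. If $p=1$, only the second row is available and needed: $[H]_{A_{1,\B}}\le2\N_2$, so
\[
\int_\Sigma f\,b\,d\mu\le\int_\Sigma f\,H\,d\mu\le\Psi(2\N_2)\int_\Sigma a\,H\,d\mu\le C_0\,D.
\]

If $p>1$, let $w:=G^{1-p}H$, so that $w^{1-p'}=G\,H^{1-p'}$. Fix $B\in\B$, and let $G_B,H_B$ be the averages of $G,H$ over $B$. By the middle column of \eqref{eq:GH}, on $B$ we have $G\ge G_B/(2\N_1)$ and $H\ge H_B/(2\N_2)$. In particular $0<G_B,H_B<\infty$, and
\[
\Big(\fint_Bw\,d\mu\Big)\Big(\fint_Bw^{1-p'}d\mu\Big)^{p-1}
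\le\Big(\frac{2\N_1}{G_B}\Big)^{p-1}H_B\cdot G_B^{p-1}\,\frac{2\N_2}{H_B}
=2^p\N_1^{p-1}\N_2.
\]
Thus \eqref{eq:hyp} gives $\|f\|_{L^p(w)}\le\frac12C_0\|g\|_{L^p(w)}$. By the first column of \eqref{eq:GH}, $g^pw\le a\,H$ and $b^{p'}w^{1-p'}\le b\,G$. H\"older's inequality now yields
\[
\int_\Sigma f\,b\,d\mu
\le\|f\|_{L^p(w)}\|b\|_{L^{p'}(w^{1-p'})}
\le\frac{C_0}2\Big(\int_\Sigma a\,H\,d\mu\Big)^{\frac1p}\Big(\int_\Sigma b\,G\,d\mu\Big)^{\frac1{p'}}
\le C_0\,D.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:uniform}
The definition of a Muckenhoupt basis in \cite{CMM} does not say how the norm of $M$ depends on $w$. Part (c) remains true with no control on this dependence. In that case its proof still gives, for each $w\in A_{q,\B}$, a finite $C_w$ with $\|f\|_{L^q(w)}\le C_w\|g\|_{L^q(w)}$ on $\F_{\ell^q}$. If \eqref{eq:concl-vv} failed, there would be positive multiples $(f_n,g_n)$ of pairs in $\F_{\ell^q}$, and functions $h_n$, such that $\|g_n\|\le1$, $\|h_n\|_*\le1$, and $\int_\Sigma f_nh_n\,d\mu>8^n$ for $n\ge1$. The functions
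\[
a=e+\sum_n2^{-n}g_n,\qquad b=e_*+\sum_n2^{-n}h_n
\]
satisfy \eqref{eq:growth} with $D=4$. The proof of Proposition~\ref{prop:main}, with exponent $q$, uses a single weight $w$, which does not depend on the pair. Applied to $(2^{-n}f_n,2^{-n}g_n)$, it gives $2^n<\int_\Sigma2^{-n}f_n\,b\,d\mu\le8\,C_w$ for every $n$, which is impossible.
\end{remark}

\begin{example}\label{ex:norm}
Condition \eqref{eq:N1} cannot be dropped from (c) when $p_0=1$. The reason is the familiar failure of Stein's inequality in $L^1(\ell^q)$. Let $\B$ be the Muckenhoupt basis of bounded open intervals in $\R$, let $u=v\equiv1$, and let $\X_v=L^1(\R)$. Then \eqref{eq:N2} holds, because $\X_v'=L^\infty(\R)$. Let $\F$ consist of the pairs $\big((\fint_Ig\,dx)\one_I,\,g\big)$ with $I\in\B$ and $g\in\M$. Since
\[
\Big(\fint_Ig\,dx\Big)\int_Iw\,dx\le\int_Ig\,Mw\,dx\le[w]_{A_{1,\B}}\int_\R g\,w\,dx,
\]
hypothesis \eqref{eq:hyp} holds with $p_0=1$ and $\Psi(t)=t$. For $1\le j\le n$, the functions
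\[
f_j=2^{n-j}\one_{(0,2^{j-n})},\qquad g_j=2^n\one_{(0,2^{-n})}
\]
form a pair in $\F$. We have $\|(\sum_jg_j^q)^{1/q}\|_{L^1}=n^{1/q}$. On the other hand, $(\sum_jf_j^q)^{1/q}\ge2^{n-i}$ on $(2^{i-n-1},2^{i-n})$ for $1\le i\le n$, so this function has integral at least $n/2$. Hence \eqref{eq:concl-vv} fails for every $q>1$.
\end{example}

\section{Extrapolation on modular spaces}\label{sec:modular}

The same proposition gives \cite[Theorem~4.1]{CMM}, with the same amendment. Doubling is needed only to move the constant outside $\Phi$, as was already noted in \cite{CMM}.

\begin{theorem}\label{thm:mod}
Let $\B$ be a basis, let $u,v$ be weights, and let $\Phi$ be a Young function. Assume \eqref{eq:hyp}. For $\N_1,\N_2\in[1,\infty)$, let $C_0$ be as in Theorem~\ref{thm:BFS}, and consider the conditions
\begin{align}
\int_\Sigma\Phi((Mh)\,u)\,dv&\le\N_1\int_\Sigma\Phi(h\,u)\,dv,\qquad h\in\M,\label{eq:P1}\\
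\int_\Sigma\overline\Phi((M_v'h)\,u^{-1})\,dv&\le\N_2\int_\Sigma\overline\Phi(h\,u^{-1})\,dv,\qquad h\in\M.\label{eq:P2}
\end{align}
\begin{enumerate}
\item[(a)] If $p_0>1$ and \eqref{eq:P1}, \eqref{eq:P2} hold, then
\begin{equation}\label{eq:concl-mod}
\int_\Sigma\Phi(f\,u)\,dv\le\int_\Sigma\Phi(C_0\,g\,u)\,dv,\qquad(f,g)\in\F\cup\F_{\ell^{p_0}}.
\end{equation}
\item[(b)] If $p_0=1$, then \eqref{eq:P2} alone implies \eqref{eq:concl-mod}.
\item[(c)] If $\B$ is a Muckenhoupt basis in the sense of \eqref{eq:Muck} and \eqref{eq:P1}, \eqref{eq:P2} hold, then for each $q\in(1,\infty)$ the inequality in \eqref{eq:concl-mod} holds on $\F_{\ell^q}$, with a different finite $C_0$.
\end{enumerate}
If $\Phi\in\Delta_2$, then in each case the right-hand side is at most $C_1\int_\Sigma\Phi(g\,u)\,dv$, where $C_1:=\sup_{t>0}\Phi(C_0t)/\Phi(t)<\infty$.
\end{theorem}

\begin{proof}
In the notation of Section~\ref{sec:mod}, conditions \eqref{eq:P1} and \eqref{eq:P2} read $\rho(Mh)\le\N_1\rho(h)$ and $\rho_*(Mh)\le\N_2\rho_*(h)$. Let $(f,g)\in\F$ with $\rho(g)<\infty$, let $\rho_*(h)<\infty$, and let $0<\varepsilon<1$. Put $a=\max\{g,\varepsilon e\}$ and $b=\max\{h,\varepsilon e_*\}$. Convexity gives $\rho(a)\le\rho(g)+\varepsilon$ and $\rho_*(b)\le\rho_*(h)+\varepsilon$. Since $\N_1,\N_2\ge1$, the first formula in \eqref{eq:dual-mod} shows that \eqref{eq:growth} holds with $D=\rho(a)+\rho_*(b)$. Proposition~\ref{prop:main} then gives
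\[
\int_\Sigma\frac f{C_0}\,h\,d\mu-\rho_*(h)\le\rho(g)+2\varepsilon.
\]
By the second formula in \eqref{eq:dual-mod}, $\rho(f/C_0)\le\rho(g)$. The pairs $(C_0f,C_0g)$, with $(f,g)\in\F\cup\F_{\ell^{p_0}}$, also satisfy \eqref{eq:hyp}, and applying this inequality to them proves (a) and (b).

Under the assumptions of (c), we saw in the proof of Theorem~\ref{thm:BFS} that \eqref{eq:hyp} holds with $q$ in place of $p_0$, so (a) applies. The last assertion is immediate.
\end{proof}

\begin{remark}
The constant in \cite[Theorem~4.1]{CMM} comes from the estimate $\Phi(\lambda t)\le C_\Phi\lambda^{2I_\Phi}\Phi(t)$ for $\lambda>1$, where $I_\Phi$ is the upper dilation index. Here the same estimate gives $C_1\le C_\Phi C_0^{2I_\Phi}$. The argument of $\Psi$ is printed there as $2\N_1^{p_0-1}\N_2$. We read this as a misprint, since the bound proved there for the characteristic of the weight is $2^{p_0}\N_1^{p_0-1}\N_2$. The smaller argument can be had at the cost of a factor $p_0$: replacing $2\N_i$ by $2^{1/p_0}\N_i$ in $G$ and $H$, and using $(1-2^{-1/p_0})^{-1}\le2p_0$, gives $C_0=2p_0\,\Psi(2\N_1^{p_0-1}\N_2)$.
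\end{remark}

\begin{remark}\label{rem:mod-ex}
Condition \eqref{eq:P1} cannot be dropped from (c) when $p_0=1$, even for $\Phi\in\Delta_2$. In the setting of Example~\ref{ex:norm}, let $\Phi$ be complementary to $\overline\Phi(t)=(\exp t-1)^2$. Then $\Phi(2t)\le4\Phi(t)$, and $\Phi(t)\approx t\log t$ for $t\ge2$. Jensen's inequality gives $\overline\Phi(Mh)\le(M(\exp h-1))^2$, so \eqref{eq:P2} follows from the boundedness of $M$ on $L^2(\R)$. For the pairs $(f_j,g_j)$ of that example and $n\ge2$, however,
\[
\int_\R\Phi\Big(\big(\textstyle\sum_jf_j^q\big)^{1/q}\Big)\,dx
\ge\displaystyle\sum_{i=1}^{n-1}2^{i-n-1}\Phi(2^{n-i})\gtrsim n^2,
\]
while $\int_\R\Phi\big((\sum_jg_j^q)^{1/q}\big)\,dx=2^{-n}\Phi(2^nn^{1/q})\lesssim n^{1+1/q}$.
\end{remark}

\end{document}
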